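\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{ques}[theorem]{Question}
\newcommand{\K}{\mathbf{K}}
\newcommand{\mn}{\mathfrak{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ls}{\operatorname{LS}(\K)}
\DeclareMathOperator{\gtp}{gtp}
\DeclareMathOperator{\gs}{gS}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title[Many models from unsuperstability]{Many models from unsuperstability in abstract elementary classes with a monster model}
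\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC a version, for abstract elementary classes (AECs), of Shelah's theorem that an unsuperstable theory has the maximal number of models. Let $\K$ be an AEC with a monster model, $\mu\geq\ls$ and $h(\mu)=\beth_{(2^\mu)^+}$.
\begin{enumerate}
\item Suppose $\K$ is $\mu$-tame and has fewer than $2^\lambda$ models in some regular $\lambda>\mu$. Then $\K$ is stable, and it is $\xi$-superstable in every stability cardinal $\xi>h(\mu)$ in which nonsplitting is continuous.
\item If $\K$ is $(<\aleph_0)$-tame and not superstable, it has $2^\lambda$ models in every $\lambda>\ls$.
\item Suppose $\K$ does not have the order property (tameness is not assumed). Then the unsuperstability property of Grossberg and Shelah gives $2^\lambda$ models in every $\lambda>\mu$. Their theorem used a Ramsey cardinal.
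\end{enumerate}
The main step constructs Ehrenfeucht--Mostowski models over trees with $\omega+1$ levels from amalgamation and the failure of the order property. It also yields a characterization of superstability by trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An unsuperstable first-order theory $T$ has $2^\lambda$ models in every $\lambda>|T|$ \cite[Chapter VIII]{Sh90}. The proof has two parts. Compactness provides Ehrenfeucht--Mostowski (EM) models indexed by trees with $\omega+1$ levels, and set theory provides many trees whose models are different. Outside first-order logic the first part is the obstacle. Morley's method handles trees of finite height, but a finite set of infinite branches can split at any level, and all these levels have to be homogenized together. Grossberg and Shelah \cite{GS86} did this for $\mathbb L_{\kappa^+,\omega}$ with a partition theorem that uses a Ramsey cardinal. In ZFC, Hyttinen and Shelah \cite{HS98} obtained many models for stable unsuperstable homogeneous structures, where types are syntactic.

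For AECs with a monster model, superstability is defined through nonsplitting. Under tameness it has many equivalent forms \cite{GV17,Va18,Le21}. Its failure is known to cause instability in a proper class of cardinals and to exclude categoricity, but to our knowledge it was open whether it causes the maximal number of models. Grossberg and Vasey \cite[Section 1]{GV17} also record that they had no analog of two first-order criteria for superstability, one by a rank and one by the coding of a tree. Leung \cite{Le21} found a rank criterion, assuming tameness and continuity of nonsplitting. Under these hypotheses we obtain the tree criterion (Corollary \ref{criterion}) and the nonstructure theorem. The first item below is the earlier result and the second is ours.

\begin{theorem}
Let $\K$ have a monster model and $\lambda>\mu\geq\ls$.
\begin{enumerate}
\item \cite{SV99,BGVV17} If $\K$ is categorical in $\lambda$, then it is $\mu$-superstable.
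\item (Main Theorem \ref{main2}) If $\K$ is $\mu$-tame, $\lambda$ is regular and $\K$ has fewer than $2^\lambda$ models in $\lambda$, then $\K$ is stable. It is $\xi$-superstable whenever $\xi>h(\mu)$ is a stability cardinal with continuity of $\xi$-nonsplitting.
\end{enumerate}
\end{theorem}

The construction of the EM models uses neither tameness nor continuity. It therefore removes the large cardinal from the theorem of Grossberg and Shelah for classes with a monster model and without the order property.

\begin{theorem}
Let $\psi\in\mathbb L_{\mu^+,\omega}$ be a sentence in a vocabulary of size at most $\mu$.
\begin{enumerate}
\item \cite{GS86} If $\psi$ has the $\Omega$-unsuperstability property for a Ramsey cardinal $\Omega>\mu$, then it has $2^\lambda$ models in every $\lambda>\mu$.
\item (Corollary \ref{sentence}) If the models of $\psi$ form an AEC with L\"owenheim--Skolem number at most $\mu$, with a monster model and without the order property, then $\Omega=(2^{h(\mu)})^+$ is enough.
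\end{enumerate}
\end{theorem}

From \cite{Le21} we take the idea that continuity of nonsplitting turns a failure of superstability into a type that splits at every step of a chain (\cite[Lemma 3.7]{Le21}, from \cite{BGVV17}). Our main step resembles the argument there that symmetry need not be assumed: if two ways of forming an independent pair disagree, the disagreement can be repeated along a long sequence, and this gives the order property (\cite[Proposition 5.9]{Le21}, after \cite{VV17}). We use the failure of the order property, through Lemma \ref{converge}, for any finite number of independent directions at once. In \cite{Le21} a nonsplitting extension is determined by its restriction to a universal extension of the base. Here that role is played by a \emph{reserve}, a long sequence of copies of each direction placed in the base. Moving one direction down into the base is a familiar device from stable systems of models \cite[Chapter XII]{Sh90}. The new point is that, when the reserves are part of the index structure, an EM functor for trees of height $k$ embeds into one for height $k+1$. Branches then appear in the direct limit, and only trees of finite height ever have to be homogenized.

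Two cases are not covered: tame classes in which superstability fails only through a failure of continuity, and singular $\lambda$ when the tuples witnessing unsuperstability are infinite. See Question \ref{questions}.

Section \ref{prelim} fixes the conventions, and Section \ref{extract} puts Morley's method in the form we need. Section \ref{step} contains the passage from height $k$ to height $k+1$, and Section \ref{branches} takes the limit. In Section \ref{codes} we derive codes for trees from splitting chains and from instability. Section \ref{count} counts models. The main theorems and their applications are in Section \ref{mains}.

\section{Preliminaries}\label{prelim}

The following is in force in the whole paper. Background can be found in \cite{Ba09}.

\begin{assum}\label{assum}
$\K$ is an AEC with amalgamation, joint embedding and no maximal models, $\mn$ is its monster model, and $\mu\geq\ls$.
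\end{assum}

Tuples may be infinite. For a tuple $a$ in any model of $\K$, $\gtp(a)$ is its Galois type over the empty set, and $a\equiv a'$ means $\gtp(a)=\gtp(a')$. We write $a\equiv_A a'$ for equality of types over a set $A$. Types are preserved by $\K$-embeddings. If $|A|\geq\mu$, there are at most $2^{|A|}$ types over $A$ of tuples of length at most $\mu$. A tuple $b$ \emph{separates} $d$ and $e$ if $bd\not\equiv be$.

A relation $Q\subseteq M\times M'$ is \emph{elementary} if $(a_i)_i\equiv(a'_i)_i$, where $((a_i,a_i'))_i$ lists $Q$. In that case $Q$ is a function, and if $M'\leq\mn$ it extends to a $\K$-embedding of $M$ into $\mn$.

$\K$ is \emph{$\mu$-tame} if $\gtp(b/M)$, for an element $b$, is determined by the types $\gtp(bd)$ for tuples $d$ of length $\mu$ from $M$. It is \emph{$(<\aleph_0)$-tame} if finite $d$ suffice. It is \emph{stable} if it is stable in some cardinal $\geq\mu$.

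\begin{definition}
Let $\xi\geq\mu$. A chain in $\K_\xi$ is \emph{u-increasing} if each $M_{i+1}$ is universal over $M_i$.
\begin{enumerate}
\item $p\in\gs(N)$ \emph{$\xi$-splits over $M$} if there are $N_1,N_2\in\K_\xi$ between $M$ and $N$ and $f:N_1\cong_MN_2$ with $f(p\restriction N_1)\neq p\restriction N_2$.
\item $\K$ has \emph{continuity of $\xi$-nonsplitting} if the following holds for every limit $\delta<\xi^+$, u-increasing continuous $\langle M_i:i\leq\delta\rangle$ in $\K_\xi$ and $p\in\gs(M_\delta)$: if no $p\restriction M_i$ with $i<\delta$ $\xi$-splits over $M_0$, then neither does $p$.
\item $\K$ is \emph{$\xi$-superstable} if it is stable in $\xi$ and, for all such chains and $p$, there is $i<\delta$ such that $p$ does not $\xi$-split over $M_i$. It is \emph{superstable} if this holds for some $\xi\geq\mu$.
\item $\K$ has the \emph{order property} if there is $\kappa$ such that for every $\Theta$ there are tuples $\langle a_i:i<\Theta\rangle$ of length $\kappa$ with $a_ia_j\not\equiv a_{j'}a_{i'}$ whenever $i<j$ and $i'<j'$.
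\end{enumerate}
\end{definition}

\begin{fact}\label{tamefact}
Let $\K$ be $\mu$-tame.
\begin{enumerate}
\item \cite[Theorem 4.13]{Va16b} If $\K$ is stable, then it is stable in arbitrarily large cardinals and does not have the order property. (For tuples of length $\kappa\geq\mu$, apply the theorem to $\K_{\geq\kappa}$.)
\item \cite[Theorem 5.6]{Va16a} If $\K$ is $\xi$-superstable, $\xi\geq\mu$, then it is stable in every $\lambda\geq\xi$. By \cite{Bo17} the same holds for types of finite tuples.
\item \cite[Theorem 3.7]{Va18} If $\K$ is $(<\aleph_0)$-tame, it has continuity of $\xi$-nonsplitting in every stability cardinal $\xi$.
\end{enumerate}
\end{fact}

The failure of the order property will be used only through the next lemma. It is a form of Shelah's convergence of indiscernible sequences \cite[Chapter V.A]{Sh09}. Call $\langle a_i:i<\Theta+\Theta\rangle$ \emph{homogeneous} if all its subsequences of order type $\Theta$, viewed as single tuples, have the same type.

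\begin{lemma}\label{converge}
Suppose $\K$ does not have the order property. Given lengths for the tuples $a_i$ and $c$, there is an infinite cardinal $\Theta$ such that the following holds. If $\langle a_i:i<\Theta+\Theta\rangle$ is homogeneous, $\gtp(a_ic)=r$ for all $i<\Theta$, and $\gtp(a_ic)=r'$ for all $i\geq\Theta$, then $r=r'$.
\end{lemma}
\begin{proof}
Take $\Theta$ such that no sequence of length $\Theta$, of tuples as long as $a_ic$, witnesses the order property. Work in $\mn$. For $j<\Theta$, the set $[0,j)\cup[\Theta+j,\Theta+\Theta)$ has order type $\Theta$, so an automorphism sends the corresponding subsequence to $\langle a_i:i<\Theta\rangle$. Let $c_j$ be the image of $c$. For $i<\Theta$, $\gtp(a_ic_j)$ is $r$ if $i<j$ and $r'$ if $i\geq j$. If $r\neq r'$, then $\langle a_ic_i:i<\Theta\rangle$ witnesses the order property.
\end{proof}

We now describe the index structures. A \emph{tree} has a root at level $0$, all its nodes are on finite levels, and the immediate successors of each node are linearly ordered. Embeddings preserve the root, parents and the order of siblings. We write $T_{<k}$ and $T_{\leq k}$ for the nodes of level $<k$ and $\leq k$, and say $T$ has \emph{height $\leq k$} if $T=T_{\leq k}$. Let $\lin(T)$ be the set of nodes other than the root in the lexicographic order, where a node precedes its descendants. Let $\Lambda$ be the tree with exactly one node on each level.

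A \emph{branched tree} is a pair $(T,\B)$, where $\B$ is a set of infinite branches of $T$. Branches are sets of nodes, and embeddings must send members of $\B$ to distinguished branches. $(T,\B)$ is \emph{finitely generated} if $\B$ is finite and only finitely many nodes lie on no member of $\B$. For our other index structures, finitely generated means finite.

\begin{definition}
A \emph{blueprint} on a class of index structures is a functor $\Phi$ from that class with embeddings to $\K$ with $\K$-embeddings, which preserves directed unions and sends finitely generated structures to $\K_\mu$. A family of tuples, maps or relations is \emph{natural} if it is respected by all the induced embeddings.
\end{definition}

Thus $\Phi(X)$ is the EM model over $X$. A blueprint may be defined on the finitely generated structures and extended by direct limits. If $Y\subseteq X$, we regard $\Phi(Y)$ as a $\K$-submodel of $\Phi(X)$. We write $\Phi\leq\Phi'$ when a natural $\K$-embedding $\Phi(X)\to\Phi'(X)$ has been fixed, and we treat it as an inclusion.

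\section{Morley's method for trees of finite height}\label{extract}

\begin{fact}[\cite{Mo65}; see {\cite[Appendix A]{Ba09}}]\label{morley}
Colour the finite subsets of $h(\mu)$ with at most $2^\mu$ colours. There are colours $\langle\gamma_n:n<\omega\rangle$ such that for every $n$ there is an infinite set all of whose $k$-element subsets have colour $\gamma_k$, for each $k\leq n$.
\end{fact}

\begin{lemma}\label{linear}
For each finite $s\subseteq h(\mu)$ let $c_s$ be a tuple in $\mn$, whose length is at most $\mu$ and depends only on $|s|$. There are a blueprint $\Psi$ on linear orders and natural tuples $c_s$ in $\Psi(I)$, for finite $s\subseteq I$, with the following property. Every finite $I$ has an order embedding $\pi:I\to h(\mu)$ such that $(c_s)_{s\subseteq I}\equiv(c_{\pi[s]})_{s\subseteq I}$.
\end{lemma}
\begin{proof}
By induction on $|w|$, choose $N_w\leq\mn$ in $\K_\mu$ containing $c_w$ and all $N_v$ with $v\subsetneq w$. Enumerate $N_w$ in length $\mu$. Colour $w$ by the type of the tuple that lists $N_v$ and $c_v$ for all $v\subseteq w$, in an order determined by the position of $v$ in $w$. Apply Fact \ref{morley}.

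For $|I|=n$, let $\Psi(I)$ be a copy of $N_w$, where $|w|=n$ and every $k$-element subset of $w$ has colour $\gamma_k$. Any two choices of $w$ give the same enumerated model. An embedding of finite orders picks out some $v\subseteq w$, and we let it induce the inclusion $N_v\leq N_w$. In terms of the enumerations this map depends only on $\gamma_n$, so $\Psi$ is a functor. The tuples $c_s$ are those of $N_w$.
\end{proof}

In particular, equations between coordinates that hold throughout $h(\mu)$ also hold in $\Psi$. So does the statement that a part of $c_s$ lists the image of a given model under a $\K$-embedding.

Let $\mathcal C$ be the class of trees of height $\leq k$. We also allow the variant in which every node of level $k$ carries one of three labels, siblings are ordered first by label, and embeddings preserve labels. Suppose certain finite sets of nodes are called \emph{marks}, and that being a mark depends only on the isomorphism type of the set inside the subtree it generates. The pairs $(X,\tau)$, with $X\in\mathcal C$ and $\tau$ a mark of $X$, form another class of index structures.

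\begin{lemma}\label{adjoin}
Let $G$ be a blueprint on $\mathcal C$ and $F$ a blueprint on the pairs $(X,\tau)$. Let $Q(X,\tau)\subseteq F(X,\tau)\times G(X)$ be natural elementary relations, each of which is the union of the $Q(X_0,\tau)$ for finite $X_0\subseteq X$. Then there are a blueprint $G'\geq G$ on $\mathcal C$ and natural $\K$-embeddings $F(X,\tau)\to G'(X)$ extending $Q(X,\tau)$.
\end{lemma}
\begin{proof}
For a linear order $I$, let $X_I\in\mathcal C$ be the tree of increasing sequences from $I$ of length at most $k$. In the labelled variant, take one copy of each sequence of length $k$ for each label. Every $X\in\mathcal C$ embeds naturally in $X_{\lin(X)}$: send a node to the path leading to it, keeping its label.

Let $L=h(\mu)$ and assume $G(X_L)\leq\mn$. For each mark $\tau$ of $X_L$ separately, extend $Q(X_L,\tau)$ to a $\K$-embedding $f_\tau:F(X_L,\tau)\to\mn$. For finite $s\subseteq L$, let $c_s$ list $G(X_s)$ and the models $f_\tau[F(X_s,\tau)]$ for the finitely many marks $\tau$ of $X_s$. Here we use enumerations of $G(X_s)$ and $F(X_s,\tau)$ that depend only on $|s|$.

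Lemma \ref{linear} gives $\Psi$ and $\K$-embeddings $G(X_I)\to\Psi(I)$ and $F(X_I,\tau)\to\Psi(I)$. They are natural in $I$, and they identify the two entries of each pair in $Q(X_I,\tau)$, because both assertions amount to equations between coordinates of the $c_s$. Put $G'(X)=\Psi(\lin(X))$ and compose with the maps induced by $X\to X_{\lin(X)}$.
\end{proof}

\section{Adding one level to a tree}\label{step}

In this section and the next, $\K$ does not have the order property and $\Psi$ is a fixed blueprint on trees.

For $T$ of height $\leq k$, let $T^{\sharp k}$ be $T$ with an infinite ray attached above each node of level $k$. Such a node stands for a branch that will not split any more. Our task is to let it split once more while keeping all the models already built.

\begin{definition}
Let $k\geq1$.
\begin{enumerate}
\item A \emph{$k$-stage} is a blueprint $\Phi$ on trees of height $\leq k$, with a natural embedding $\Psi(T^{\sharp k})\leq\Phi(T)$.
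\item Let $T$ have height $\leq k+1$. A \emph{selector} is a finite set $\tau$ of nodes of level $k+1$ with distinct parents. Let $\dom\tau$ be the set of these parents. For $\nu\in\dom\tau$, let $\tau(\nu)$ be the member of $\tau$ above $\nu$, and $\tau-\nu=\tau\setminus\{\tau(\nu)\}$.
\item Put $T[\tau]=T_{<k}\cup\dom\tau$. Let $g_\tau:T[\tau]^{\sharp k}\to T^{\sharp(k+1)}$ be the embedding that is the identity on $T[\tau]$ and sends the ray above $\nu$ onto $\tau(\nu)$ followed by its ray.
\end{enumerate}
\end{definition}

\begin{proposition}\label{stepprop}
For every $k$-stage $\Phi$ there are a $(k+1)$-stage $\Phi^+$ and natural $\K$-embeddings $f_\tau:\Phi(T[\tau])\to\Phi^+(T)$, for $T$ of height $\leq k+1$ and selectors $\tau$ of $T$, such that $f_\tau$ extends $\Psi(g_\tau)$ and every $f_\sigma$ with $\sigma\subseteq\tau$.
\end{proposition}

We will define $f_\tau$ by induction on $|\tau|$. The difficulty is to see that the maps already defined on the faces of $\Phi(T[\tau])$ are jointly elementary. For this we enlarge the index structures.

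A \emph{decorated tree} is a tree $X$ of height $\leq k+1$ in which the successors of each node $\nu$ of level $k$ are divided into three consecutive labelled sets, possibly empty: the \emph{reserve} $R_\nu$, the \emph{auxiliary} nodes $A_\nu$, and the \emph{true successors} $S_\nu$. A selector of $X$ is required to consist of true successors. We attach two ordinary trees to $X$.
\begin{itemize}
\item $X[\tau]$ has height $\leq k$ and agrees with $X$ below level $k$. Each $\nu$ of level $k$ is replaced by a block of consecutive siblings. The block is $R_\nu+A_\nu$ if $\nu\in\dom\tau$, and $R_\nu$ otherwise.
\item $X^+$ has height $\leq k+1$ and agrees with $X$ below level $k$. Each $\nu$ of level $k$ is replaced by the block $R_\nu+A_\nu$. Each $r\in R_\nu$ gets one successor, and each $a\in A_\nu$ gets the successors $\{a\}\times S_\nu$.
\end{itemize}
Let $g_\tau:X[\tau]^{\sharp k}\to(X^+)^{\sharp(k+1)}$ be the identity on $X[\tau]$. It sends the ray above $r\in R_\nu$ through the successor of $r$, and the ray above $a\in A_\nu$ through $(a,\tau(\nu))$. These constructions are functorial in $(X,\tau)$. If $\sigma\subseteq\tau$, then $X[\sigma]\subseteq X[\tau]$ and $g_\sigma\subseteq g_\tau$. Put
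\[
F(X,\tau)=\Phi(X[\tau]),\qquad E(X,\tau)=\Psi(X[\tau]^{\sharp k}),\qquad G_0(X)=\Psi\big((X^+)^{\sharp(k+1)}\big).
\]
Then $E(X,\tau)\leq F(X,\tau)$, and $\Psi(g_\tau)$ embeds $E(X,\tau)$ in $G_0(X)$.

\begin{lemma}\label{faces}
Let $n<\omega$ and let $G\geq G_0$ be a blueprint on decorated trees. Suppose that for selectors $\sigma$ with $|\sigma|<n$ we have natural $\K$-embeddings $f_\sigma:F(X,\sigma)\to G(X)$, each extending $\Psi(g_\sigma)$ and all $f_{\sigma'}$ with $\sigma'\subseteq\sigma$. Then for every $X$ and every selector $\tau$ of size $n$, the relation
\[
Q(X,\tau)=\Psi(g_\tau)\cup\bigcup_{\nu\in\dom\tau}f_{\tau-\nu}\ \subseteq\ F(X,\tau)\times G(X)
\]
is elementary.
\end{lemma}
\begin{proof}
List $\dom\tau$ as $\nu_1,\dots,\nu_n$, and let $Q_m(X)=\Psi(g_\tau)\cup f_{\tau-\nu_1}\cup\dots\cup f_{\tau-\nu_m}$. We show by induction on $m\leq n$, for all decorated trees containing $\tau$ at once, that $Q_m$ is elementary. For $m=0$ it is a $\K$-embedding of $E(X,\tau)$.

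Assume the statement for $m<n$, and put $\nu=\nu_{m+1}$. Call
\[
E(X,\tau),\ F(X,\tau-\nu_1),\ \dots,\ F(X,\tau-\nu_m)
\]
the \emph{old faces}. Each is the domain of one of the maps that form $Q_m(X)$. Let $y$ list the old faces one after another, with repetitions, and let $y'$ list their images, each face under its own map. Let $z$ list $F(X,\tau-\nu)$ and let $z'=f_{\tau-\nu}(z)$. We have to show $yz\equiv y'z'$.

Take $\Theta$ from Lemma \ref{converge} for the lengths of $y$ and $z$. Obtain $X'$ from $X$ by replacing $R_\nu$ and $A_\nu$ with
\[
R'_\nu=R_\nu+(\Theta\text{ consecutive copies of }A_\nu),\qquad A'_\nu=(\Theta\text{ consecutive copies of }A_\nu).
\]
In $X'[\tau]$, the block of $\nu$ is $R_\nu$ followed by $\Theta+\Theta$ copies of $A_\nu$. For $i<\Theta+\Theta$, let $s_i:X[\tau]\to X'[\tau]$ send $A_\nu$ to the $i$th copy and fix everything else. All $s_i$ agree on $X[\tau-\nu]$. Put
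\[
y_i=\Phi(s_i)(y),\qquad z_*=\Phi(s_i)(z),\qquad z'_*=f_{\tau-\nu}(z_*),
\]
so that $z_*$ and $z'_*$ do not depend on $i$. The map $\Phi(s_i)$ sends each old face for $X$ into the corresponding old face for $X'$. Let $y'_i$ be the image of $y_i$, again taking each face under its own map.

\emph{The sequence $\langle y'_i:i<\Theta+\Theta\rangle$ is homogeneous.} Let $Y$ be $X[\tau]$ with $A_\nu$ replaced by $\Theta$ copies of itself. Every subsequence of $\langle y_i\rangle$ of order type $\Theta$ is the image of one fixed sequence in $\Phi(Y)$ under a map induced by an embedding $Y\to X'[\tau]$. So $\langle y_i\rangle$ is homogeneous. By the inductive hypothesis \emph{applied to $X'$}, the whole sequence $\langle y'_i\rangle$ has the same type as $\langle y_i\rangle$.

\emph{If $i<\Theta$, then $y'_iz'_*\equiv yz$.} The $i$th copy of $A_\nu$ is in the reserve. Hence the parts of $y_i$ lie in $E(X',\tau-\nu)$ and in the models $F(X',\tau-\nu_l-\nu)$, $l\leq m$. On the first of these, $\Psi(g_\tau)$ and $f_{\tau-\nu}$ both restrict to $\Psi(g_{\tau-\nu})$. On the others, $f_{\tau-\nu_l}$ and $f_{\tau-\nu}$ both restrict to $f_{\tau-\nu_l-\nu}$. Therefore
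\[
y'_iz'_*=f_{\tau-\nu}(y_iz_*)\equiv y_iz_*=\Phi(s_i)(yz)\equiv yz.
\]

\emph{If $i\geq\Theta$, then $y'_iz'_*\equiv y'z'$.} Now the $i$th copy is auxiliary, so $s_i$ is induced by an embedding $t_i:X\to X'$ of decorated trees that fixes $\tau$. By naturality of the maps $\Psi(g_\tau)$ and $f_\sigma$, we have $y'_iz'_*=G(t_i)(y'z')$.

Lemma \ref{converge}, applied in $G(X')$ to $\langle y'_i\rangle$ and $z'_*$, gives $yz\equiv y'z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stepprop}]
We build blueprints $G_0\leq G_1\leq\cdots$ on decorated trees, so that $G_n$ carries maps $f_\sigma$, $|\sigma|<n$, as in Lemma \ref{faces}. Given $G_n$, take the selectors of size $n$ as marks. The relations $Q(X,\tau)$ are natural and are the unions of their restrictions to finite subtrees. They are elementary by Lemma \ref{faces}. Lemma \ref{adjoin} provides $G_{n+1}$ and the maps $f_\tau$ for $|\tau|=n$. Let $G$ be the union of the $G_n$.

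Given $T$ of height $\leq k+1$, decorate it by letting $R_\nu$ be empty, $A_\nu$ a single new node, and $S_\nu$ the set of successors of $\nu$ in $T$. For the resulting $X$ we have natural identifications $X[\tau]=T[\tau]$ and $X^+=T$, under which the two definitions of $g_\tau$ agree. Put $\Phi^+(T)=G(X)$.
\end{proof}

\begin{remark}
For $n=2$, Lemma \ref{faces} says that two faces which use different auxiliary nodes have only one possible joint type. This is the counterpart of uniqueness and symmetry of nonforking in \cite[Sections 4, 5]{Le21}. The reserves must be longer than the faces being compared. This causes no circularity, because they belong to the index structure and can be stretched without changing the blueprint.
\end{remark}

\section{Blueprints with branches}\label{branches}

\begin{theorem}\label{branchthm}
Suppose $\K$ does not have the order property. Let $\Psi$ be a blueprint on trees and let $\Psi(\Lambda)\leq N\in\K_\mu$. There is a blueprint $H$ on branched trees, with a natural embedding $\Psi(T)\leq H(T,\B)$, and there are natural $\K$-embeddings $j_\eta:N\to H(T,\B)$ for $\eta\in\B$, such that $j_\eta$ extends the map $\Psi(\Lambda)\to\Psi(T)$ induced by $\Lambda\cong\eta$.
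\end{theorem}
\begin{proof}
Apply Lemma \ref{adjoin} to trees of height $\leq1$. The marks are the single nodes of level $1$, $G(T)=\Psi(T^{\sharp1})$, $F$ is constantly $N$, and $Q$ is the embedding of $\Psi(\Lambda)$ along the ray through the marked node. We get a $1$-stage $\Phi_1$ and an embedding $j:N\to\Phi_1(\Lambda_{\leq1})$ over $\Psi(\Lambda)$. Obtain $\Phi_{k+1}$ from $\Phi_k$ by Proposition \ref{stepprop}.

Let $(T,\B)$ be finitely generated. For all large $k$, each node of level at least $k$ lies on exactly one member of $\B$. For such $k$ we can identify $T$ with $(T_{\leq k})^{\sharp k}$. The set $\tau_k$ of all nodes of level $k+1$ is a selector of $T_{\leq k+1}$, we have $T_{\leq k+1}[\tau_k]=T_{\leq k}$, and $g_{\tau_k}$ is the identity of $T$. So
\[
f_{\tau_k}:\Phi_k(T_{\leq k})\to\Phi_{k+1}(T_{\leq k+1})
\]
is a $\K$-embedding over $\Psi(T)$. Let $H(T,\B)\in\K_\mu$ be the direct limit of these maps.

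Let $t:(T,\B)\to(T',\B')$ be an embedding of finitely generated structures, and let $k$ be large for both. Then $t[\tau_k]\subseteq\tau'_k$. The maps $f_\tau$ are natural and $f_{\tau'_k}$ extends $f_{t[\tau_k]}$, so
\[
\Phi_{k+1}(t)\circ f_{\tau_k}=f_{\tau'_k}\circ\Phi_k(t).
\]
Hence $t$ induces a $\K$-embedding $H(t)$ extending $\Psi(t)$, and $H$ is a functor. Extend it to all branched trees by direct limits.

For $(\Lambda,\{\Lambda\})$ the direct system starts at $k=1$, so $j$ gives an embedding $N\to H(\Lambda,\{\Lambda\})$ over $\Psi(\Lambda)$. Let $j_\eta$ be its composition with the map induced by $\Lambda\cong\eta$.
\end{proof}

\section{Splitting chains and tree codes}\label{codes}

We compare three forms of unsuperstability. The first is a variant of Shelah's strong splitting \cite[Section 4]{Sh99}. The second is the unsuperstability property of \cite{GS86}, written with Galois types. The third is what a nonstructure argument needs.

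\begin{definition}\label{three}
Below, $b$ and the $b_\eta$ are finite tuples, and all other tuples have length at most $\mu$. The $b_\eta$ have a common length, and the length of $a_\nu$ depends only on the level of $\nu$.
\begin{enumerate}
\item A \emph{strong splitting chain} consists of models $C_0\leq C_1\leq\cdots$ in $\K_\mu$, a tuple $b$, tuples $d_n,e_n$ in $C_{n+1}$ that are separated by $b$, and sequences $\langle a^n_\alpha:\alpha<h(\mu)\rangle$ such that $a^n_\alpha a^n_\beta\equiv_{C_n}d_ne_n$ whenever $\alpha<\beta$.
\item Let $\Omega=(2^{h(\mu)})^+$. $\K$ has the \emph{tree property} if there are tuples $a_\nu$ for nonempty $\nu\in{}^{<\omega}\Omega$, tuples $b_\eta$ for $\eta\in{}^\omega\Omega$, and sets of types $\Delta_n$ such that, for $\nu$ of level $n\geq1$,
\begin{equation}\label{code}
\gtp(b_\eta a_\nu)\in\Delta_n\iff\nu\text{ lies on }\eta.
\end{equation}
\item A \emph{tree code} consists of a blueprint $H$ on branched trees, natural tuples $a_\nu$ ($\nu\in T$ not the root) and $b_\eta$ ($\eta\in\B$) in $H(T,\B)$, and sets of types $\Delta_n$, such that (\ref{code}) holds in every $H(T,\B)$.
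\end{enumerate}
Each of these is \emph{finitary} if the tuples $d_n,e_n$, respectively $a_\nu$, are finite.
\end{definition}

A tree code clearly gives the tree property.

\begin{lemma}\label{treetochain}
If $\K$ has the (finitary) tree property, it has a (finitary) strong splitting chain.
\end{lemma}
\begin{proof}
We choose $C_n$ and $\rho=\eta\restriction n$ by induction, with $C_0$ arbitrary. By the Erd\H os--Rado theorem there is $Z\subseteq\Omega$ of order type $h(\mu)$ such that all pairs $a_{\rho^\frown\alpha}a_{\rho^\frown\beta}$, for $\alpha<\beta$ in $Z$, have the same type over $C_n$. Let $\alpha_0<\alpha_1$ be in $Z$. Put $\eta(n)=\alpha_0$, $d_n=a_{\rho^\frown\alpha_0}$ and $e_n=a_{\rho^\frown\alpha_1}$, and take $C_{n+1}\geq C_n$ containing $d_ne_n$. By (\ref{code}), $b_\eta$ separates $d_n$ and $e_n$ for every $n$.
\end{proof}

\begin{proposition}\label{chaintocode}
If $\K$ does not have the order property and has a (finitary) strong splitting chain, then it has a (finitary) tree code.
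\end{proposition}
\begin{proof}
For $\alpha<\beta<h(\mu)$, choose an automorphism $\sigma^n_{\alpha\beta}$ of $\mn$ that fixes $C_n$ and sends $d_ne_n$ to $a^n_\alpha a^n_\beta$. For increasing sequences $s$ of even length $2n$, define automorphisms by $u_\emptyset=\operatorname{id}$ and $u_{s\alpha\beta}=u_s\circ\sigma^n_{\alpha\beta}$. For $\alpha$ above $s$, put $a(s,\alpha)=u_s(a^n_\alpha)$. Then
\begin{equation}\label{equations}
u_{s\alpha\beta}\restriction C_n=u_s\restriction C_n,\qquad u_{s\alpha\beta}(d_n)=a(s,\alpha),\qquad u_{s\alpha\beta}(e_n)=a(s,\beta).
\end{equation}
Apply Lemma \ref{linear}, with $c_s$ listing $u_s[C_n]$ and with $c_{s\alpha}=a(s,\alpha)$. We get a blueprint $\Psi_0$ on linear orders, with natural $\K$-embeddings $u_s:C_n\to\Psi_0(I)$ and natural tuples $a(s,\alpha)$ that satisfy (\ref{equations}).

For a tree $T$, let $\Psi(T)=\Psi_0(\lin(T)\times2)$, where each node $\nu$ is replaced by two consecutive points $(\nu,0)<(\nu,1)$. For $\nu$ of level $n$, let $s_\nu$ be the increasing sequence of the $2n$ points that belong to the path leading to $\nu$. If $\nu$ has level $n+1$ and parent $\rho$, put
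\[
d_\nu=u_{s_\nu}(d_n)=a(s_\rho,(\nu,0)),\qquad e_\nu=u_{s_\nu}(e_n)=a(s_\rho,(\nu,1)).
\]
Along $\Lambda$, the maps $u_{s_\nu}$ have as their union a $\K$-embedding $u$ of $C=\bigcup_nC_n$ into $\Psi(\Lambda)$. By amalgamation there are $N\geq\Psi(\Lambda)$ in $\K_\mu$ and $b^*$ in $N$ such that $b^*u(C)\equiv bC$.

Take $H$ and $j_\eta$ from Theorem \ref{branchthm}, and put $b_\eta=j_\eta(b^*)$ and $a_\nu=d_\nu e_\nu$. It suffices to show that $b_\eta$ separates $d_\nu$ and $e_\nu$ exactly when $\nu\in\eta$, since separation is a property of $\gtp(b_\eta a_\nu)$. If $\nu\in\eta$ has level $n+1$, then $b_\eta d_\nu e_\nu\equiv bd_ne_n$, as required.

Suppose $\nu\notin\eta$ has parent $\rho$. By naturality we may work in the branched tree $Y$ generated by $\eta$ and $\nu$, in which $\nu$ is a maximal node. Take $\Theta$ from Lemma \ref{converge} for the lengths of $d_\nu$ and $b_\eta$. Obtain $Y'$ by replacing $\nu$ with consecutive siblings $\nu_i$, $i<\Theta+\Theta$. The embeddings $Y\to Y'$ that send $\nu$ to $\nu_i$ and fix the rest show that
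\[
b_\eta d_{\nu_i}\equiv b_\eta d_\nu,\qquad b_\eta e_{\nu_i}\equiv b_\eta e_\nu .
\]
Consider the sequence whose $i$th term is $d_{\nu_i}$ for $i<\Theta$ and $e_{\nu_i}$ for $i\geq\Theta$. Its terms are $a(s_\rho,x_i)$ for an increasing sequence of points $x_i$ above $s_\rho$. So it is homogeneous, by naturality in $\Psi_0$. Lemma \ref{converge} gives $b_\eta d_\nu\equiv b_\eta e_\nu$.
\end{proof}

We now bring in tameness. A \emph{$\xi$-splitting chain} is a u-increasing $\langle M_n:n<\omega\rangle$ in $\K_\xi$, together with an element $b$ such that $\gtp(b/M_{n+1})$ $\xi$-splits over $M_n$ for every $n$. The next lemma is \cite[Lemma 11(1)]{BGVV17}, as used in \cite[Lemma 3.7]{Le21}. It is the only place where continuity is needed.

\begin{lemma}\label{cont}
If $\K$ is stable in $\xi$, has continuity of $\xi$-nonsplitting and is not $\xi$-superstable, then it has a $\xi$-splitting chain.
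\end{lemma}
\begin{proof}
Let $p\in\gs(M_\delta)$ $\xi$-split over every $M_i$, $i<\delta$, in a u-increasing continuous chain. By continuity, for every $i<\delta$ there is $j\in(i,\delta)$ such that $p\restriction M_j$ $\xi$-splits over $M_i$. Iterate this $\omega$ times and let $b$ realize $p$.
\end{proof}

\begin{lemma}\label{splittostrong}
Let $\K$ be $\mu$-tame and stable in $\xi>h(\mu)$. If it has a $\xi$-splitting chain, then it has a strong splitting chain. The latter is finitary if $\K$ is $(<\aleph_0)$-tame.
\end{lemma}
\begin{proof}
By stability and universality, choose $P_n\leq M_{2n+1}$ which is the union of a u-increasing chain in $\K_\xi$ of length $h(\mu)^+$ starting at $M_{2n}$. Then $P_n$ realizes every type of a tuple of length at most $\mu$ over each of its subsets of size at most $h(\mu)$. We construct $C_n\leq P_n$ by induction, with $C_0\leq P_0$ any model of size $\mu$.

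Let $f:N_1\cong_{M_{2n+1}}N_2$ witness that $\gtp(b/M_{2n+2})$ splits over $M_{2n+1}$. By tameness, there is a tuple $d$ in $N_1$ of length at most $\mu$ (finite, under $(<\aleph_0)$-tameness) such that $b$ separates $d$ and $e=f(d)$. Note that $d\equiv_{P_n}e$.

For $\alpha<h(\mu)$, choose $a_\alpha$ in $P_n$ realizing the type of $d$ over $C_n\cup\bigcup_{\beta<\alpha}a_\beta$. Since $\cf(h(\mu))>2^\mu$, we may pass to a subsequence of the same length on which $\gtp(a_\alpha d/C_n)$ is constant. Then for $\alpha<\beta$,
\[
a_\alpha a_\beta\equiv_{C_n}a_\alpha d\equiv_{C_n}a_0d\equiv_{C_n}a_0e.
\]
As $b$ separates $d$ and $e$, it separates $a_0$ from one of them. Call that one $e_n$, and put $d_n=a_0$ and $a^n_\alpha=a_\alpha$. Both $d_n$ and $e_n$ lie in $M_{2n+2}\leq P_{n+1}$, so we can take $C_{n+1}\leq P_{n+1}$ of size $\mu$ containing $C_n$, $d_n$ and $e_n$.
\end{proof}

The unstable case does not need Theorem \ref{branchthm}. The following argument is standard (compare \cite[Chapter V.A]{Sh09}). We include it because we need the tuples $b_\eta$ to be finite.

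\begin{lemma}\label{unstable}
If $\K$ is $\mu$-tame and not stable, then it has a tree code. The code is finitary if $\K$ is $(<\aleph_0)$-tame.
\end{lemma}
\begin{proof}
Call a tuple \emph{short} if it has length $\mu$, or if it is finite in the $(<\aleph_0)$-tame case. Let $\theta=h(\mu)$ and $\lambda=2^{2^\theta}$. Take $M\in\K_\lambda$ with more than $\lambda$ types over it. Since $\lambda^\theta=\lambda$, we may enlarge $M$ so that it realizes all types of elements over its subsets of size at most $\theta$.

Say $B\subseteq M$ is a \emph{base} for an element $b$ if $|B|\leq\theta$ and $b$ separates no two short tuples of $M$ with the same type over $B$. In that case, by tameness, $\gtp(b/M)$ is determined by $B$ and the function $\gtp(d/B)\mapsto\gtp(bd)$. There are at most $\lambda$ such data, so some $b$ has no base.

For $i<\theta$, let $B_i$ be the set of entries of the $b_j,d_j,e_j$ with $j<i$. Choose short $d_i\equiv_{B_i}e_i$ in $M$ that are separated by $b$. Then choose $b_i\in M$ realizing the type of $b$ over $B_id_ie_i$. Now
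\[
b_i\text{ separates }d_j\text{ and }e_j\iff j\leq i.
\]
After passing to a subsequence, all $d_i$ have the same length. Lemma \ref{linear} gives a blueprint $\Psi_0$ on linear orders with natural tuples $b_i,d_i,e_i$ satisfying the same equivalence.

For a branched tree $(T,\B)$, form a linear order with two points $\nu^-<\nu^+$ for each node other than the root and one point for each $\eta\in\B$. The intervals $[\nu^-,\nu^+]$ are nested according to the tree, siblings give disjoint intervals in their given order, and $\eta$ lies in the interval of $\nu$ exactly when $\nu\in\eta$. This order is functorial in $(T,\B)$. Let $H(T,\B)$ be its image under $\Psi_0$, and let $a_\nu=d_{\nu^-}e_{\nu^-}d_{\nu^+}e_{\nu^+}$. Then $\nu\in\eta$ if and only if $b_\eta$ separates the first pair in $a_\nu$ and not the second.
\end{proof}

\section{Counting models}\label{count}

The coding of stationary sets below is Shelah's \cite[Chapter VIII]{Sh90}. We give the argument because the tuples $a_\nu$ may be infinite.

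\begin{proposition}\label{regular}
If $\K$ has a tree code and $\lambda>\mu$ is regular, then there are $2^\lambda$ models in $\K_\lambda$, none of which $\K$-embeds into another.
\end{proposition}
\begin{proof}
For each $\delta<\lambda$ of cofinality $\omega$, fix an increasing sequence $\eta_\delta$ cofinal in $\delta$, viewed as a branch of ${}^{<\omega}\lambda$. For a stationary set $S$ of such ordinals, let $X_S=({}^{<\omega}\lambda,\{\eta_\delta:\delta\in S\})$. By (\ref{code}) the finite tuples $b_\eta$ are distinct, so $H(X_S)$ has size $\lambda$. Splitting the ordinals of cofinality $\omega$ into $\lambda$ stationary sets, we obtain $2^\lambda$ sets $S$ such that $S\setminus S'$ is stationary for any two distinct ones. Suppose $f:H(X_S)\to H(X_{S'})$ is a $\K$-embedding for such a pair. Write $X=X_{S'}$ and
\[
X\restriction\alpha=({}^{<\omega}\alpha,\{\eta_\gamma:\gamma\in S'\cap\alpha\}).
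\]

Let $U_0\subseteq X$ be finitely generated. A \emph{profile over $U_0$} is a pair $\pi=(U,c)$, where $U\supseteq U_0$ is a finitely generated branched tree and $c$ is a finite tuple in $H(U)$. We require that every distinguished branch of $U$ not belonging to $U_0$ has a node outside $U_0$, and that a node outside $U_0$ comes after all its siblings in $U_0$. Up to isomorphism over $U_0$ there are at most $\mu$ profiles. Let $X\oplus U$ be obtained by attaching a disjoint copy of $U\setminus U_0$ to $X$, placing new successors of a node after all its successors in $X$. For $\rho\in{}^{n}\lambda$, let
\[
W(\pi,\rho)=\{\beta<\lambda:\gtp(c\,f(a_{\rho^\frown\beta}))\in\Delta_{n+1}\},
\]
where the types are computed in $H(X\oplus U)$.

Let $D$ be the set of limit $\alpha<\lambda$ such that for all $\rho\in{}^{<\omega}\alpha$:
\begin{enumerate}
\item $f(a_\rho)$ lies in $H(X\restriction\alpha)$, if $\rho$ is not the root;
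\item if $\pi$ is a profile over some $U_0\subseteq X\restriction\alpha$ and $W(\pi,\rho)\neq\emptyset$, then $\min W(\pi,\rho)<\alpha$.
\end{enumerate}
Since $\lambda>\mu$ is regular, $D$ is closed and unbounded. Choose a limit point $\delta$ of $D$ in $S\setminus S'$, and put $\eta=\eta_\delta$.

Take a finitely generated $U\subseteq X$ such that $c=f(b_\eta)$ lies in $H(U)$, and let $U_0=U\cap(X\restriction\delta)$. Because $\delta\notin S'$, each distinguished branch of $U$ either belongs to $X\restriction\delta$ or has only finitely many nodes there. So $U_0$ is finitely generated and $\pi=(U,c)$ is a profile over it. Choose $\alpha\in D\cap\delta$ with $U_0\subseteq X\restriction\alpha$.

A node of $U\setminus U_0$ whose parent is in $U_0$ has last entry at least $\delta$. Hence $(X\restriction\delta)\cup U$ is the same structure in $X$ as in $X\oplus U$. Let $n$ be least with $\eta(n)\geq\alpha$, and let $\rho=\eta\restriction n\in{}^{<\omega}\alpha$. For $\beta<\delta$, the tuple $f(a_{\rho^\frown\beta})$ lies in $H(X\restriction\delta)$. Therefore
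\[
\beta\in W(\pi,\rho)\iff\gtp(b_\eta a_{\rho^\frown\beta})\in\Delta_{n+1}\iff\beta=\eta(n).
\]
So $\min W(\pi,\rho)=\eta(n)\geq\alpha$, which contradicts (2).
\end{proof}

For singular cardinals we quote a theorem of Shelah. In the terminology of \cite[Section 2]{ShE59}, it says that trees with $\omega+1$ levels have the strong $(2^\lambda,\lambda,\mu,\aleph_0)$-bigness property. It is used only in the next proposition.

\begin{fact}[\cite{Sh331}]\label{big}
Let $\lambda>\mu$. There are branched trees $X_i$, $i<2^\lambda$, of size $\lambda$ with the following property. Let $i\neq j$, and assign to each node and each distinguished branch $s$ of $X_i$ an ordinal $t_s<\mu$ and a finite tuple $w_s$ of nodes and distinguished branches of $X_j$. Then $X_i$ has a distinguished branch $\eta$ and nodes $\nu\in\eta$, $\nu'\notin\eta$ on the same level such that $t_\nu=t_{\nu'}$ and the map $w_\eta w_\nu\mapsto w_\eta w_{\nu'}$ induces an isomorphism of the generated substructures.
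\end{fact}

\begin{proposition}\label{singular}
If $\K$ has a finitary tree code, the conclusion of Proposition \ref{regular} holds for every $\lambda>\mu$.
\end{proposition}
\begin{proof}
The $b_\eta$ are distinct. So are the $a_\nu$ on any one level, as we see by adding a branch through one of two given nodes. Hence $H(X_i)$ has size $\lambda$. Let $f:H(X_i)\to H(X_j)$ be a $\K$-embedding, $i\neq j$. Each finite tuple $f(a_\nu)$ or $f(b_\eta)$ lies in $H(U)$ for a substructure $U\subseteq X_j$ generated by a finite tuple $w_s$. Let $t_s<\mu$ code the isomorphism type of $(U,w_s)$ and the position of the tuple in $H(U)$. For $\eta,\nu,\nu'$ as in Fact \ref{big}, naturality gives $f(b_\eta a_\nu)\equiv f(b_\eta a_{\nu'})$. This contradicts (\ref{code}).
\end{proof}

\section{The main theorems and applications}\label{mains}

The first main theorem assumes no tameness. The second makes no assumption on the order property. We repeat the global hypotheses, and the proofs follow the two statements.

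\begin{mainthm}\label{main1}
Let $\K$ be an AEC with a monster model and without the order property, and let $\mu\geq\ls$. The following are equivalent, and so are their finitary versions:
\begin{enumerate}
\item $\K$ has a strong splitting chain;
\item $\K$ has the tree property;
\item $\K$ has a tree code.
\end{enumerate}
If they hold, then for every regular $\lambda>\mu$ there are $2^\lambda$ models of size $\lambda$, none of which $\K$-embeds into another. If the finitary versions hold, this is true for every $\lambda>\mu$.
\end{mainthm}

\begin{mainthm}\label{main2}
Let $\K$ be a $\mu$-tame AEC with a monster model, $\mu\geq\ls$. At least one of the following holds.
\begin{enumerate}
\item $\K$ has a tree code. Consequently, for every regular $\lambda>\mu$ it has $2^\lambda$ models of size $\lambda$, none of which $\K$-embeds into another.
\item $\K$ is stable, and it has no $\xi$-splitting chain for any stability cardinal $\xi>h(\mu)$. Consequently it is $\xi$-superstable for every such $\xi$ with continuity of $\xi$-nonsplitting.
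\end{enumerate}
If $\K$ is $(<\aleph_0)$-tame, then in (1) the code can be taken finitary and $\lambda$ need not be regular.
\end{mainthm}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Proposition \ref{chaintocode} gives (1)$\Rightarrow$(3). Evaluating the code on ${}^{<\omega}\Omega$ with all its branches gives (3)$\Rightarrow$(2). Lemma \ref{treetochain} gives (2)$\Rightarrow$(1). The rest is Propositions \ref{regular} and \ref{singular}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
If $\K$ is not stable, Lemma \ref{unstable} gives a tree code. Suppose it is stable, so that it does not have the order property by Fact \ref{tamefact}(1). If it has a $\xi$-splitting chain for a stability cardinal $\xi>h(\mu)$, then Lemma \ref{splittostrong} and Proposition \ref{chaintocode} give a tree code. In both cases the code is finitary under $(<\aleph_0)$-tameness, and Propositions \ref{regular} and \ref{singular} count the models. In the remaining case (2) holds, its last sentence by Lemma \ref{cont}.
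\end{proof}

Our first application adds the tree criterion to the lists of \cite{GV17} and \cite[Main Theorem 8.2]{Le21}.

\begin{corollary}\label{criterion}
Let $\K$ be $\mu$-tame with a monster model. If $\K$ is stable, assume it has continuity of $\xi$-nonsplitting in some stability cardinal $\xi>h(\mu)$. The following are equivalent:
\begin{enumerate}
\item $\K$ is superstable;
\item $\K$ does not have the tree property;
\item $\K$ has no tree code.
\end{enumerate}
If they fail, $\K$ has $2^\lambda$ models in every regular $\lambda>\mu$.
\end{corollary}
\begin{proof}
(2)$\Rightarrow$(3) is clear. (3)$\Rightarrow$(1) and the last sentence follow from Main Theorem \ref{main2}. For (1)$\Rightarrow$(2), suppose $\K$ is superstable and has the tree property. By Fact \ref{tamefact}(1) and Main Theorem \ref{main1}, it has a tree code. Let $\lambda>\mu$ have cofinality $\omega$, and evaluate the code on ${}^{<\omega}\lambda$ with all its branches. The $b_\eta$ realize $\lambda^{\aleph_0}>\lambda$ types over $H({}^{<\omega}\lambda,\emptyset)$, a model of size at most $\lambda$. For large $\lambda$ this contradicts Fact \ref{tamefact}(2).
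\end{proof}

For $(<\aleph_0)$-tame classes we recover the first-order statement with no further hypothesis.

\begin{corollary}
A $(<\aleph_0)$-tame AEC $\K$ with a monster model is either superstable or has $2^\lambda$ models in every $\lambda>\ls$.
\end{corollary}
\begin{proof}
Apply Main Theorem \ref{main2} with $\mu=\ls$. In case (2), Fact \ref{tamefact}(1) gives a stability cardinal $\xi>h(\mu)$, and Fact \ref{tamefact}(3) gives continuity of $\xi$-nonsplitting.
\end{proof}

Finally we return to infinitary sentences. Following \cite{GS86}, $\psi$ has the \emph{$\Omega$-unsuperstability property} if there are quantifier-free formulas $\varphi_n$, a model $M$ of $\psi$, and finite tuples $a_\nu$ ($\nu\in{}^{<\omega}\Omega$) and $b_\eta$ ($\eta\in{}^\omega\Omega$) in $M$ such that, for $\nu$ of length $n$, $M\vDash\varphi_n(a_\nu,b_\eta)$ exactly when $\nu$ is an initial segment of $\eta$.

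\begin{corollary}\label{sentence}
Suppose the models of $\psi$, with some ordering, form an AEC $\K$ with $\ls\leq\mu$, with a monster model and without the order property. If $\psi$ has the $(2^{h(\mu)})^+$-unsuperstability property, then it has $2^\lambda$ models in every $\lambda>\mu$.
\end{corollary}
\begin{proof}
The Galois type of a tuple determines its quantifier-free type. So $\K$ has the finitary tree property, with $\Delta_n$ the set of types that satisfy $\varphi_n$. Apply Main Theorem \ref{main1}.
\end{proof}

The two cases that our method leaves open are the following. The first is related to a hope expressed by Boney and VanDieren \cite[Section 2]{BV}, that a failure of continuity should itself lead to nonstructure.

\begin{ques}\label{questions}
Let $\K$ be $\mu$-tame with a monster model.
\begin{enumerate}
\item Suppose $\K$ is stable and not superstable, but has no $\xi$-splitting chain for any stability cardinal $\xi>h(\mu)$. Must it have $2^\lambda$ models in all large regular $\lambda$?
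\item Does a tree code that is not finitary give $2^\lambda$ models in every singular $\lambda>\mu$?
\end{enumerate}
\end{ques}

\end{document}
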